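\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sn}{\mathsf n}
\newcommand{\sj}{\mathsf j}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Div}{div}

\title[Threshold mass for NLS with mixed nonlinearities]
{NLS with mass-subcritical combined nonlinearities: $H^1$-scattering and the sharp threshold mass near the critical power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite-variance solutions of the NLS equation with a focusing power and a lower order defocusing power, both short-range and mass-subcritical. For all such powers, we prove $H^1$-scattering up to a mass strictly larger than the one at which the Pohozaev functional loses its positivity. When the focusing power is close to the mass-critical one, we find the sharp threshold in every dimension: it is the least mass of a standing wave. The proofs rest on bounded corrections of the pseudo-conformal energy. No symmetry is assumed, and only the mass of the datum is restricted.
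\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of the solutions to
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t\psi+\Delta\psi=|\psi|^{q-1}\psi-|\psi|^{p-1}\psi,\qquad (t,x)\in\R\times\R^d,\\
\psi(0)=\psi_0\in\Sigma,
\end{cases}
\end{equation}
where $d\geq1$, $\Sigma=\{u\in H^1(\R^d):|x|u\in L^2(\R^d)\}$, and
\begin{equation}\label{range}
1+\frac2d<q<p<1+\frac4d.
\end{equation}
It is convenient to set
\[
a=\frac{d(q-1)}2,\qquad b=\frac{d(p-1)}2,\qquad \delta_q=2-a,\qquad\delta_p=2-b,
\]
so that \eqref{range} reads $1<a<b<2$, or $0<\delta_p<\delta_q<1$. Solutions are global, and they conserve the mass $M(u)=\|u\|_2^2$ and the energy
\[
E(u)=\frac12\|\nabla u\|_2^2+\frac1{q+1}\|u\|_{q+1}^{q+1}-\frac1{p+1}\|u\|_{p+1}^{p+1}.
\]
Their variance is driven by the Pohozaev functional
\[
G(u)=\|\nabla u\|_2^2+\frac a{q+1}\|u\|_{q+1}^{q+1}-\frac b{p+1}\|u\|_{p+1}^{p+1}.
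\]

\subsection{Purpose of the work}
Let $U(t)=e^{it\Delta}$. A solution \emph{scatters in $X$} if $U(-t)\psi(t)$ has limits in $X$ as $t\to\pm\infty$. We want to determine
\[
\rho_{sc}=\sup\{\rho:\text{ every solution to \eqref{NLS} with }\|\psi_0\|_2<\rho\text{ scatters in }L^2\}.
\]
Standing waves $e^{i\omega t}u(x)$ do not scatter. Hence $\rho_{sc}$ is at most
\[
\rho_{\min}=\inf\{\|u\|_2:\ u\in\Sigma\setminus\{0\},\ \omega\in\R,\ -\Delta u+\omega u+|u|^{q-1}u-|u|^{p-1}u=0\}.
\]
We denote by $\rho_{0,SW}$ the largest $\rho$ such that $G\geq0$ on $\{u\in H^1:\|u\|_2\leq\rho\}$, and we define $\rho_{0,E}$ in the same way from $E$. Both numbers are positive and finite, see \cite{BFG,JL}. Bellazzini, Forcella, and Georgiev \cite{BFG} proved $L^2$-scattering for $\|\psi_0\|_2<\rho^\star$, where $\rho^\star$ is a variational threshold satisfying
\[
0<\rho^\star<\rho_{0,SW}<\rho_{0,E},
\]
and they asked whether $\rho^\star$ is optimal. Our first result shows that it never is, and that $\rho_{0,SW}$ is not optimal either.

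\begin{thm}\label{thm1}
Let $d\geq1$ and assume \eqref{range}. There exists $\rho_1>\rho_{0,SW}$ such that, for any $\psi_0\in\Sigma$ with $\|\psi_0\|_2\leq\rho_1$:\\
\textup{(i)} the solution $\psi$ to \eqref{NLS} scatters in $H^1$;\\
\textup{(ii)} $\|\psi(t)\|_{q+1}\lesssim|t|^{-d(\frac12-\frac1{q+1})}$, as for free waves;\\
\textup{(iii)} $\psi$ scatters in $\Sigma$ if $q$ exceeds the Strauss exponent, i.e., if $dq(q-1)>2(q+1)$.
\end{thm}

Our second and main result identifies the threshold when $p$ is close to $1+\frac4d$.

\begin{thm}\label{thm2}
For every $d\geq1$ there exists $\eps_d>0$ with the following property. Assume \eqref{range} and $\delta_p\delta_q\leq\eps_d$. Then $\rho_{\min}$ is attained, and \textup{(i)--(iii)} of Theorem \ref{thm1} hold for any $\psi_0\in\Sigma$ with $\|\psi_0\|_2<\rho_{\min}$. In particular,
\[
\rho_{sc}=\rho_{\min}.
\]
\end{thm}

\begin{remark}
Since $\delta_q<1$, Theorem \ref{thm2} covers every $p\in[1+\frac{4-2\eps_d}d,1+\frac4d)$ together with every $q\in(1+\frac2d,p)$. For each such pair the equality is exact, and there is a non-scattering solution at the threshold.
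\end{remark}

\begin{remark}
For the remaining exponents we obtain $\rho_{0,SW}<\rho_{sc}\leq\rho_{\min}$, and we do not know whether $\rho_{sc}=\rho_{\min}$. The numbers $\rho_1-\rho_{0,SW}$ and $\eps_d$ come from compactness arguments and are not explicit.
\end{remark}

Let us place these results in the literature. For a single defocusing short-range power and data in $\Sigma$, $L^2$-scattering is due to Tsutsumi and Yajima \cite{TY}, and $H^1$-scattering to Burq, Georgiev, Tzvetkov, and Visciglia \cite{BGTV}. For $\Sigma$-scattering above the Strauss exponent see \cite{T85,C03}. Concerning \eqref{NLS}, Bellazzini and Majer \cite{BM} construct standing waves below $\rho_{0,E}$ when $d\geq3$, and they list the sharp scattering mass as an open problem. Bellazzini, Forcella, Georgiev, and Visciglia \cite{BFGV} characterize $\Sigma$-scattering by a pseudo-conformal bound, and treat data which are small in weighted norms. To our knowledge, $\rho^\star$ was the best available lower bound for $\rho_{sc}$.

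The closest analogue of Theorem \ref{thm1} concerns the mass-supercritical cubic-quintic equation on $\R^3$. Killip, Oh, Pocovnicu, and Vi\c san \cite{KOPV} discovered that the extremal functions with zero virial need not be solitons, and Killip, Murphy, and Vi\c san \cite{KMV} used this to prove scattering slightly beyond the virial threshold. We borrow that observation, but we exploit it through an explicit functional, with no minimal counterexample. As for Theorem \ref{thm2}, standing waves of minimal mass are known to be unstable under non-degeneracy conditions \cite{CP,Ohta}, and the nearby dynamics was studied through a finite-dimensional model in \cite{MRS}. Those works do not show that all solutions of smaller mass disperse.

We now describe the proofs. For $w(t)=e^{-i|x|^2/4t}\psi(t)$, the pseudo-conformal law of Ginibre and Velo \cite{GV} takes the form
\[
\frac d{dt}E(w(t))=-\frac1tG(w(t)).
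\]
Up to a time shift, $E(w)$ is the member $A=2$ of the family of modified energies used in \cite{BFG} with $A<1$. We first show that $\psi$ scatters as soon as $\liminf_{t\to\infty}\|\nabla w(t)\|_2=0$, because the focusing term is then negligible. To verify this condition we do not need $G(w)$ to be positive. It is enough that $G(w)+f'$ be positive for some bounded function $f(t)$.

For Theorem \ref{thm1}, $f$ is a small multiple of an interaction Morawetz functional, of the type introduced in \cite{CKSTT}, taken with the sign opposite to the usual one. For Theorem \ref{thm2}, we show that $G$ can be negative only near a curve of standing waves. When $G$ is expanded around this curve, the constant term is the mass deficit and the quadratic term is coercive. The linear term has no sign, but it is a time derivative up to small errors. The functional which removes it is modelled on those of instability theory \cite{GSS,Ohta}.

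\subsection{Notations}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$ and $(u,v)=\Rea\int u\bar v\,dx$. Gradients of functionals refer to this pairing, and radial means even if $d=1$. We set
\[
K(u)=\|\nabla u\|_2^2,\quad N_r(u)=\|u\|_{r+1}^{r+1},\quad T_\lambda u=\lambda^{d/2}u(\lambda\,\cdot),\quad\Lambda=\tfrac d2+x\cdot\nabla.
\]
The map $\psi\mapsto A\psi(B^2t,Bx)$, with $A,B>0$, turns \eqref{NLS} into
\begin{equation}\label{NLSg}
i\partial_t\psi+\Delta\psi=g(\psi),\qquad g(u)=\beta|u|^{q-1}u-\gamma|u|^{p-1}u,
\end{equation}
where $(\beta,\gamma)=(B^2A^{1-q},B^2A^{1-p})$ is an arbitrary pair of positive numbers. All $L^2$-norms are multiplied by the same constant, so we may choose $\beta,\gamma$ freely. For \eqref{NLSg} we put
\[
E=\frac K2+\frac{\beta N_q}{q+1}-\frac{\gamma N_p}{p+1},\qquad D=K+\frac{a\beta N_q}{q+1},\qquad G=D-\frac{b\gamma N_p}{p+1}.
\]
We will use the Gagliardo--Nirenberg inequalities
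\begin{equation}\label{GN}
N_p\lesssim K^{\frac{b-a}{q+1-a}}N_q^{\frac{p+1-b}{q+1-a}}\lesssim D^{1+\sigma},\qquad\sigma=\frac{p-q}{q+1-a}>0,
\end{equation}
and, on sets of bounded mass, $N_q\lesssim K^{a/2}$ and $N_p\lesssim K^{b/2}$.

\section{The variational problem}

In this section we locate the functions at which $G$ first fails to be positive.

\subsection{The threshold of the Pohozaev functional}
Here $\beta=\gamma=1$.

\begin{lemma}\label{lem:comp}
Let $\nu=2(p-q)/\delta_q$. For all $u\in H^1$,
\begin{equation}\label{Glow}
G(u)\geq\Big(1-\Big(\frac{\|u\|_2}{\rho_{0,SW}}\Big)^\nu\Big)D(u).
\end{equation}
Moreover, suppose that $u_n\neq0$, $\limsup\|u_n\|_2\leq\rho_{0,SW}$, and $G(u_n)\leq o(1)D(u_n)$. Then, up to translations and a subsequence, $u_n\to R$ in $H^1$, where
\begin{equation}\label{R}
\|R\|_2=\rho_{0,SW},\qquad G(R)=0.
\end{equation}
\end{lemma}

\begin{proof}
For $u\neq0$, choose $\lambda$ so that $\lambda^{2/(q-1)}u(\lambda\,\cdot)$ has $L^2$-norm $\rho_{0,SW}$. Since $G$ is non-negative at this function,
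\[
\frac b{p+1}N_p(u)\leq\lambda^{-\frac{2(p-q)}{q-1}}D(u)=\Big(\frac{\|u\|_2}{\rho_{0,SW}}\Big)^\nu D(u),
\]
which is \eqref{Glow}.

For large $n$ we have $D(u_n)\lesssim N_p(u_n)\lesssim\min\{D(u_n)^{1+\sigma},D(u_n)^{b/2}\}$. Thus $u_n$ is bounded in $H^1$ and $N_p(u_n)\gtrsim1$. By Lieb's lemma \cite{Lieb}, after translations a subsequence converges weakly in $H^1$, and a.e., to some $R\neq0$. The Brezis--Lieb lemma \cite{BrL} gives
\[
G(R)+G(u_n-R)=G(u_n)+o(1)\leq o(1).
\]
Now $G(R)\geq0$ and $\limsup\|u_n-R\|_2^2\leq\rho_{0,SW}^2-\|R\|_2^2$. Hence \eqref{Glow} yields $D(u_n-R)\to0$ and $G(R)=0$. Applied to $R$, \eqref{Glow} then forces $\|R\|_2=\rho_{0,SW}$, so the convergence also holds in $L^2$.
\end{proof}

\begin{lemma}\label{lem:R}
Let $R\in H^1$ satisfy \eqref{R}. Up to a translation and a constant phase, $R$ is positive, radial, strictly decreasing, and exponentially decaying, and for some $\omega>0$
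\begin{equation}\label{eqR}
-\Delta R+\omega R+\tfrac a2|R|^{q-1}R-\tfrac b2|R|^{p-1}R=0.
\end{equation}
\end{lemma}

\begin{proof}
The difference of the two sides of \eqref{Glow} has a free minimum at $R$. This gives \eqref{eqR} with $\omega=\nu D(R)/(2\rho_{0,SW}^2)$. Hence $R$ is $C^2$ and decays exponentially with its gradient \cite[Section 8.1]{C03}. As $0\leq G(|R|)\leq G(R)$, the same holds for $|R|$, which is positive by the maximum principle. Then $K(|R|)=K(R)$ implies that the phase is constant. Finally, positive decaying solutions of \eqref{eqR} are radial and strictly decreasing about some point, by \cite{GNN,LN} if $d\geq2$ and by integrating the equation if $d=1$.
\end{proof}

\subsection{The almost critical regime}\label{sec:ac}
In this subsection, in Section \ref{sec:sharp}, and in the Appendix, we put
\[
\eps=\tfrac12\delta_p\delta_q,
\]
and constants depend only on $d$ unless otherwise indicated.

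Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^{1+4/d}$. It is a Schwartz function, and $Q\sim\langle x\rangle^{-(d-1)/2}e^{-|x|}$, see \cite{GNN,Kwong}. Define
\begin{gather*}
\mathcal O=\{e^{i\theta}Q(\cdot-y):\theta\in\R,\ y\in\R^d\},\qquad\dd(u)=\operatorname{dist}_{L^2}(u,\mathcal O),\\
G_0(u)=K(u)-\frac d{d+2}\int|u|^{2+4/d}dx,\\
L_+=-\Delta+1-(1+\tfrac4d)Q^{4/d},\qquad L_-=-\Delta+1-Q^{4/d}.
\end{gather*}
We need the following classical facts \cite{W83,W85,W86,Kwong}.
\begin{itemize}
\item[(Q1)] $G_0(Q)=0$, and $G_0(u)\geq\big(1-(M(u)/M(Q))^{2/d}\big)K(u)$ on $H^1$.
\item[(Q2)] If $K(u_n)=K(Q)$, $\limsup M(u_n)\leq M(Q)$, and $\limsup G_0(u_n)\leq0$, then $\operatorname{dist}_{H^1}(u_n,\mathcal O)\to0$.
\item[(Q3)] On real functions, $L_-\geq0$ with kernel $\R Q$. The kernel of $L_+$ is spanned by the $\partial_kQ$, $L_+\geq0$ on $Q^\perp$, and $L_+\Lambda Q=-2Q$.
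\end{itemize}
Fix a real radial $Z\in C_c^\infty$ with $(Z,\Lambda Q)\neq0$. If $v=v_1+iv_2\in H^1$ satisfies
\begin{equation}\label{orth}
(v,iQ)=(v,\partial_1Q)=\dots=(v,\partial_dQ)=(v,Z)=0,
\end{equation}
then
\begin{equation}\label{coer}
(L_+v_1,v_1)+(L_-v_2,v_2)\geq c\|v\|_{H^1}^2-C(v,Q)^2.
\end{equation}
Indeed, if $v_1\perp Q$ and $(L_+v_1,v_1)=0$, then $L_+v_1\in\R Q$, so $v_1$ is a combination of $\Lambda Q$ and the $\partial_kQ$. The form is therefore positive definite under \eqref{orth} and $(v,Q)=0$. It is a compact perturbation of $\|v\|_{H^1}^2$, and \eqref{coer} follows.

We now choose $\beta,\gamma$ so that \eqref{NLSg} is an $O(\eps)$ perturbation of the focusing mass-critical equation. For $h\in C^2([0,1])$, Taylor's formula gives
\begin{equation}\label{A}
\mathcal A[h]:=\frac{\delta_qh(\delta_p)-\delta_ph(\delta_q)}{\delta_q-\delta_p}=h(0)-\eps\int_0^1h''(\delta)\,d\mu(\delta).
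\end{equation}
Here $\mu$ is the probability measure whose density is a tent function supported on $[0,\delta_q]$ with peak at $\delta_p$. For $\delta\in[0,1]$ let
\[
r(\delta)=2+\frac{4-2\delta}d,\qquad c_\delta=\frac{K(Q)}{\int Q^{r(\delta)}dx},\qquad P_\delta(u)=c_\delta\int|u|^{r(\delta)}dx.
\]
Then $r(\delta_q)=q+1$, $r(\delta_p)=p+1$, $c_0=\frac d{d+2}$, and
\begin{equation}\label{P}
P_\delta(Q)=K(Q),\qquad P_\delta(T_\lambda u)=\lambda^{2-\delta}P_\delta(u).
\end{equation}
We fix $\beta,\gamma>0$ by requiring that
\begin{equation}\label{norm}
G(u)=K(u)-\int V(u)\,dx,\qquad V(u)=\mathcal A\big[c_\delta|u|^{r(\delta)}\big],
\end{equation}
where $\mathcal A$ acts on the variable $\delta$. Equivalently, $g(u)=-\mathcal A\big[\frac{c_\delta r(\delta)}{2-\delta}|u|^{r(\delta)-2}\big]u$. By \eqref{A},
\[
V(u)=\tfrac d{d+2}|u|^{2+4/d}-\eps V_1(u),\qquad g(u)=-|u|^{4/d}u+\eps g_1(u),
\]
where $V_1$ and $g_1$ are $\mu$-averages of second derivatives in $\delta$. In particular,
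\begin{equation}\label{W}
G=G_0+\eps W,\qquad W(u)=\int V_1(u)\,dx=\int_0^1\partial_\delta^2P_\delta(u)\,d\mu(\delta).
\end{equation}
For every $j\geq0$ we have
\begin{align}
|s^jg_1^{(j)}(s)|+|s^{j-1}V_1^{(j)}(s)|&\leq C_{j,S}\,s^{1+1/d},&&0<s\leq S,\label{b1}\\
|s^jg^{(j)}(s)|+|s^{j-1}V^{(j)}(s)|&\leq C_j(s^{1+1/d}+s^{1+4/d}),&&s>0.\label{b2}
\end{align}
The first bound holds because $r(\delta)\geq2+\frac2d$ and derivatives in $\delta$ only produce logarithms. It implies the second one for $s\leq1$. For $s\geq1$, use that $\mathcal A[h]=h(\delta_p)-\delta_ph'(\delta)$ for some $\delta\in(\delta_p,\delta_q)$, and that $\delta s^{-2\delta/d}\log s\leq d$.

\begin{lemma}\label{lem:loc}
Assume \eqref{norm}. For any $\eta>0$ there exists $c(\eta)>0$ such that, if $\eps\leq c(\eta)$, $u\in H^1$, $M(u)\leq M(Q)+c(\eta)\eps$, and $\dd(u)\geq\eta$, then
\[
G(u)\geq c(\eta)\,\eps K(u).
\]
\end{lemma}

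\begin{proof}
Otherwise there are exponents with $\eps_n\to0$, and functions $u_n\neq0$, such that
\[
M(u_n)\leq M(Q)+o(\eps_n),\qquad\dd(u_n)\geq\eta,\qquad G(u_n)\leq o(\eps_n)K(u_n).
\]
We omit the dependence of $G,W,\mu,\mathcal A$ on $n$. Write $u_n=T_{\lambda_n}v_n$ with $K(v_n)=K(Q)$. Then
\begin{equation}\label{loc1}
G_0(v_n)+\eps_n\lambda_n^{-2}W(u_n)\leq o(\eps_n).
\end{equation}
With $\ell(\delta)=\log c_\delta$,
\[
\partial_\delta^2\big(c_\delta s^{r(\delta)}\big)=c_\delta s^{r(\delta)}\big[(\ell'-\tfrac2d\log s)^2+\ell''\big].
\]
This can be negative only for $s$ in a fixed compact subset of $(0,\infty)$. Hence $V_1(s)\geq-Cs^{2+4/d}$, and $W(u_n)\geq-CK(u_n)$ by (Q1). Thus \eqref{loc1} gives $G_0(v_n)\leq C\eps_n$, and by (Q2) we may assume that $v_n\to Q$ in $H^1$. On the other hand $G_0(v_n)\geq-o(\eps_n)$ by (Q1). So \eqref{loc1} and \eqref{P} give
\begin{equation}\label{loc2}
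\int_0^1\lambda_n^{-\delta}\Big[(\log\lambda_n)^2P_\delta(v_n)-2(\log\lambda_n)\partial_\delta P_\delta(v_n)+\partial_\delta^2P_\delta(v_n)\Big]d\mu\leq o(1).
\end{equation}
By \eqref{P} and the Sobolev embedding, $P_\delta(v_n)\to K(Q)$ in $C^2([0,1])$.

Suppose that $|\log\lambda_n|\geq s_0>0$ along a subsequence. For large $n$, the left-hand side of \eqref{loc2} is then at least $\frac12K(Q)k(\lambda_n)$, where
\[
k(\lambda)=(\log\lambda)^2\int_0^1\lambda^{-\delta}d\mu=\frac{1-\mathcal A[\lambda^{-\delta}]}{\eps_n},\qquad k'(\lambda)=\frac2\lambda\,\frac{\lambda^{-\delta_p}-\lambda^{-\delta_q}}{\delta_q-\delta_p}.
\]
Since $k'$ has the sign of $\log\lambda$, we get $k(\lambda_n)\geq\min_\pm k(e^{\pm s_0})\geq s_0^2e^{-s_0}$, against \eqref{loc2}. Therefore $\lambda_n\to1$ and $\dd(u_n)\to0$, a contradiction.
\end{proof}

\section{A scattering criterion}

In this section $\beta,\gamma>0$ and the mass are arbitrary, and constants may depend on the equation and on the solution. Since $\bar\psi(-t)$ is also a solution, we only consider $t\to+\infty$. The next statement can be found in \cite[Chapter 6]{C03}.

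\begin{prop}\label{prop:wp}
For $\psi_0\in\Sigma$, equation \eqref{NLSg} has a unique solution $\psi\in C(\R;\Sigma)$. It conserves $M$ and $E$ and is bounded in $H^1$. The variance $\mathcal V(t)=\|x\psi(t)\|_2^2$ is $C^2$, with $\mathcal V'=4\Ima\int\bar\psi\,x\cdot\nabla\psi\,dx$ and $\mathcal V''=8G(\psi)$.
\end{prop}

\subsection{The pseudo-conformal energy}
For $t\geq1$ we set
\[
w(t,x)=e^{-\frac{i|x|^2}{4t}}\psi(t,x),\qquad e(t)=E(w(t)).
\]
Since $\mathcal V(t)\lesssim t^2$, $w$ is bounded in $H^1$. It belongs to $C([1,\infty);\Sigma)\cap C^1([1,\infty);H^{-1})$ and solves
\begin{equation}\label{eqw}
\partial_tw=-i\big(-\Delta w+g(w)\big)-\frac1t\Lambda w.
\end{equation}
We have $K(w)=K(\psi)-\frac{\mathcal V'}{4t}+\frac{\mathcal V}{4t^2}$. Differentiating $e=E(\psi_0)-\frac{\mathcal V'}{8t}+\frac{\mathcal V}{8t^2}$, we obtain
\begin{equation}\label{pc}
e'(t)=-\frac1tG(w(t)).
\end{equation}

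\begin{prop}\label{prop:crit}
The following are equivalent:\\
\textup{(a)} $\liminf_{t\to\infty}K(w(t))=0$;\\
\textup{(b)} $D(w(t))\lesssim t^{-a}$ for $t\geq1$;\\
\textup{(c)} $U(-t)\psi(t)$ converges in $H^1$ as $t\to\infty$;\\
\textup{(d)} $U(-t)\psi(t)$ converges in $L^2$ as $t\to\infty$.\\
If they hold and $aq>q+1$, then $U(-t)\psi(t)$ converges in $\Sigma$.
\end{prop}

\begin{proof}
(a)$\Rightarrow$(b). Note that $G-aE=(1-\frac a2)K-\frac{(b-a)\gamma}{p+1}N_p$. By \eqref{GN} and $a>1$, there is $D_0>0$ such that
\[
\tfrac14D\leq E\leq D\quad\text{and}\quad G\geq aE-CE^{1+\sigma}\geq E\qquad\text{whenever }D\leq D_0.
\]
By (a), $D(w(t_0))<D_0/4$ for some $t_0$. After $t_0$, as long as $D(w)\leq D_0$, the function $e$ is non-increasing and $D(w(t))\leq4e(t_0)<D_0$. So $D(w)<D_0$ on $[t_0,\infty)$. There $te'\leq-e$, whence $e\lesssim t^{-1}$. Then $(t^ae)'\leq Ct^{-1-\sigma}(t^ae)$, and $t^ae$ is bounded.

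(b)$\Rightarrow$(c). We adapt the arguments of \cite{TY} and \cite{BGTV}. The function $\varphi(t)=T_tw(t)$ solves
\[
i\partial_t\varphi+t^{-2}\Delta\varphi=\beta t^{-a}|\varphi|^{q-1}\varphi-\gamma t^{-b}|\varphi|^{p-1}\varphi.
\]
By (b) and \eqref{GN},
\[
K(\varphi(t))\lesssim t^{2-a},\qquad N_q(\varphi(t))\lesssim1,\qquad N_p(\varphi(t))\lesssim t^{b-a}.
\]
These bounds are non-decreasing in $t$, so H\"older's inequality gives $|(\partial_\tau\varphi(\tau),\varphi(t))|\lesssim\tau^{-a}$ for $\tau\geq t$. By conservation of mass, for $s\geq t$,
\[
\|\varphi(s)-\varphi(t)\|_2^2=-2\int_t^s(\partial_\tau\varphi(\tau),\varphi(t))\,d\tau\lesssim t^{1-a}.
\]
Thus $\varphi(t)$ converges in $L^2$. Next let $h_L=(|x|-L)_+$. The equation gives
\[
\Big|\frac d{dt}\|h_L\varphi\|_2^2\Big|\leq4t^{-2}\|\nabla\varphi\|_2\|h_L\varphi\|_2\lesssim t^{-1-a/2}\|h_L\varphi\|_2.
\]
Hence $\|h_L\varphi(t)\|_2\leq\|h_L\varphi(T)\|_2+CT^{-a/2}$ for $t\geq T$, uniformly in $L$. It follows that $\lim_{L\to\infty}\limsup_{t\to\infty}\|h_L\varphi(t)\|_2=0$, so $x\varphi(t)$ converges in $L^2$ too.

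Let $\mathcal Fu(\xi)=(4\pi i)^{-d/2}\int e^{-i\xi\cdot x/2}u(x)\,dx$, a unitary operator. The formula for the kernel of $U(t)$ gives
\[
U(-t)\psi=e^{-\frac{i|x|^2}{4t}}\mathcal F^{-1}\varphi,\qquad\nabla U(-t)\psi=e^{-\frac{i|x|^2}{4t}}\mathcal F^{-1}\Big(\frac{ix}2\varphi+\frac1t\nabla\varphi\Big).
\]
Both expressions converge in $L^2$.

(c)$\Rightarrow$(d) is obvious.

(d)$\Rightarrow$(a). The limit belongs to $H^1$, because $\psi$ is bounded in $H^1$. By interpolation and the decay of free waves, $N_q(\psi(t))+N_p(\psi(t))\to0$. By \eqref{pc}, $(t^2e)'=t(2E-G)(w)=o(t)$. Hence $e\to0$ and $K(w)\to0$.

For the last claim we argue as in \cite{T85}. Let $J=x+2it\nabla=U(t)xU(-t)$. For $r\in\{q,p\}$ put $a_r=\frac{d(r-1)}2$ and $l_r=\frac{2(r+1)}{a_r}$. The pair $(l_r,r+1)$ is admissible, and $J\psi\in L^{l_r}_{loc}L^{r+1}$ by the local theory. On any time interval,
\[
\|J(|\psi|^{r-1}\psi)\|_{L^{l_r'}L^{(r+1)'}}\lesssim\Big(\int N_r(\psi)^{\frac{r-1}{r+1-a_r}}dt\Big)^{1-\frac{a_r}{r+1}}\|J\psi\|_{L^{l_r}L^{r+1}}.
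\]
We know that $N_r(\psi)\lesssim t^{-a}$. The number $\frac{a(r-1)}{r+1-a_r}$ increases with $r$, and at $r=q$ it exceeds $1$ exactly when $aq>q+1$. In this case both integrals over $[T,\infty)$ tend to $0$ as $T\to\infty$. Strichartz estimates then bound $J\psi$ in $L^{l_r}([T,\infty);L^{r+1})$ for $r=q,p$ and large $T$, and show that $xU(-t)\psi(t)$ is Cauchy in $L^2$.
\end{proof}

\subsection{Bounded corrections}
Both theorems will be deduced from the following lemma.

\begin{lemma}\label{lem:corr}
Suppose that there are a bounded function $f\in C^1([1,\infty))$ and $c,C>0$ such that
\begin{equation}\label{corr}
G(w(t))+f'(t)\geq c\min\{K(w(t)),1\}-\frac Ct,\qquad t\geq1.
\end{equation}
Then \textup{(i)--(iii)} of Theorem \ref{thm1} hold for positive times.
\end{lemma}

\begin{proof}
By \eqref{pc}, the bounded function $e-f/t$ satisfies
\[
\Big(e-\frac ft\Big)'\leq-\frac ct\min\{K(w),1\}+\frac{C'}{t^2}.
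\]
So $\int_1^\infty\min\{K(w),1\}\frac{dt}t<\infty$, which gives (a) in Proposition \ref{prop:crit}. Conclusion (ii) is contained in (b).
\end{proof}

\section{Positivity of the corrected functional beyond the Pohozaev threshold}

Here $\beta=\gamma=1$, and repeated indices are summed. To $u\in H^1$ we associate
\[
\sn=|u|^2,\qquad\sj=\Ima(\bar u\nabla u),\qquad\Pi=\frac{q-1}{q+1}|u|^{q+1}-\frac{p-1}{p+1}|u|^{p+1}.
\]
Let $\Gamma(z)=e^{-|z|^2}$ and $X(z)=z|z|^{-d}\int_0^{|z|}s^{d-1}e^{-s^2}ds$, so that $\Div X=\Gamma$. The field $X$ is smooth, and $X$, all its derivatives, and $z\cdot\nabla X$ are bounded. Define
\begin{align*}
F(u)&=\iint\sn(y)X(x-y)\cdot\sj(x)\,dxdy,\\
H(u)&=2\iint\partial_lX_k(x-y)\big[\sn(y)\Rea(\partial_k\bar u\,\partial_lu)(x)-\sj_l(y)\sj_k(x)\big]dxdy\\
&\quad+\iint\Gamma(x-y)\big[\tfrac12\nabla\sn(y)\cdot\nabla\sn(x)+\sn(y)\Pi(x)\big]dxdy.
\end{align*}
The functional $H$ is continuous on $H^1$, and invariant under translations and constant phases. We have $\|\sj\|_1+\|\nabla\sn\|_1\lesssim(MK)^{1/2}$, and $N_p\lesssim M^{\nu/2}D$ by \eqref{Glow}. Therefore
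\begin{equation}\label{Hb}
|H(u)|\lesssim D(u)\qquad\text{on sets of bounded mass}.
\end{equation}

\begin{lemma}\label{lem:F}
The function $F(w(t))$ is bounded and $C^1$, and $\frac d{dt}F(w)=H(w)+O(t^{-1})$.
\end{lemma}

\begin{proof}
In terms of $w$, the local conservation laws of mass and momentum are the distributional identities
\begin{align*}
\partial_t\sn&=-2\Div\sj-t^{-1}\Div(x\sn),\\
\partial_t\sj_k&=-2\partial_l\Rea(\partial_k\bar w\,\partial_lw)+\tfrac12\partial_k\Delta\sn-\partial_k\Pi-t^{-1}\big(\Div(x\sj_k)+\sj_k\big).
\end{align*}
Since $w\in C([1,\infty);\Sigma)$, the right-hand sides are sums of derivatives of functions in $C([1,\infty);L^1)$. We may thus differentiate $F(w)$ and integrate by parts, which gives
\[
\frac d{dt}F(w)=H(w)+\frac1t\iint\sn(y)\,(z\cdot\nabla X-X)\big|_{z=x-y}\cdot\sj(x)\,dxdy.
\]
Both $F(w)$ and the last integral are $O(\|w\|_2^3\|\nabla w\|_2)$.
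\end{proof}

The key point is that $H$ has a strict sign at the functions where $G$ first vanishes.

\begin{lemma}\label{lem:sign}
If $R$ satisfies \eqref{R}, then $H(R)<0$.
\end{lemma}

\begin{proof}
Normalize $R$ as in Lemma \ref{lem:R}, so that $\sj=0$. Equation \eqref{eqR} implies
\[
2\partial_l(\partial_kR\,\partial_lR)-\tfrac12\partial_k\Delta R^2+\partial_k\widetilde\Pi=0,\qquad\widetilde\Pi=\frac a2\,\frac{q-1}{q+1}R^{q+1}-\frac b2\,\frac{p-1}{p+1}R^{p+1}.
\]
Testing this identity with $X_k*R^2$, we find
\[
H(R)=\int(\Gamma*R^2)(\Pi-\widetilde\Pi)\,dx.
\]
Testing it with $x_k$, we find $2K(R)+d\int\widetilde\Pi=0$. Since also $2K(R)+d\int\Pi=2G(R)=0$, the function
\[
\Pi-\widetilde\Pi=\frac12R^{q+1}\Big(\delta_q\frac{q-1}{q+1}-\delta_p\frac{p-1}{p+1}R^{p-q}\Big)
\]
has integral zero. As $R$ is strictly decreasing, there is $r_0>0$ such that $\Pi-\widetilde\Pi$ is negative for $|x|<r_0$ and positive for $|x|>r_0$. The function $\Gamma*R^2$ is radial and strictly decreasing, being the convolution of two positive functions with these properties. If $\Gamma_0$ denotes its value at $|x|=r_0$, then
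\[
H(R)=\int(\Gamma*R^2-\Gamma_0)(\Pi-\widetilde\Pi)\,dx<0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
We claim that, for $\kappa>0$ small enough,
\begin{equation}\label{GH}
G(u)-\kappa H(u)\geq\kappa^2D(u)\qquad\text{whenever }\|u\|_2\leq\rho_1:=(1+\kappa^2)^{1/\nu}\rho_{0,SW}.
\end{equation}
Suppose that \eqref{GH} fails for some $\kappa_n\to0$ and $u_n$, necessarily non-zero. By \eqref{Glow},
\[
-\kappa_n^2D(u_n)\leq G(u_n)<\kappa_nH(u_n)+\kappa_n^2D(u_n).
\]
In view of \eqref{Hb}, Lemma \ref{lem:comp} applies, and we may assume that $u_n\to R$ in $H^1$ with $R$ as in \eqref{R}. The last display gives $H(u_n)>-2\kappa_nD(u_n)$, so $H(R)\geq0$. This contradicts Lemma \ref{lem:sign} and proves the claim.

If $\|\psi_0\|_2\leq\rho_1$, then \eqref{GH} and Lemma \ref{lem:F} give \eqref{corr} with $f=-\kappa F(w)$. Lemma \ref{lem:corr} concludes the proof.\qed

\section{Positivity of the corrected functional up to the minimal mass}\label{sec:sharp}

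We return to the normalization \eqref{norm} and to the conventions of Subsection \ref{sec:ac}. The next lemma, proved in the Appendix, provides a curve of standing waves $\phi_\lambda$ and the profiles $\chi_\lambda$ from which the correction is built.

\begin{lemma}\label{lem:branch}
There is a compact interval $I\subset[\frac12,2]$, depending only on $d$ and containing $1$ in its interior, such that the following holds for small $\eps$. For $\lambda\in I$ there are real radial functions $\phi_\lambda,\chi_\lambda\in\Sigma$, of class $C(I;H^1)\cap C^1(I;L^2)$, with
\begin{gather}
-\Delta\phi_\lambda+\lambda^2\phi_\lambda+g(\phi_\lambda)=0,\label{phi}\\
|\phi_\lambda-T_\lambda Q|\lesssim\eps T_\lambda Q,\qquad\|\partial_\lambda(\phi_\lambda-T_\lambda Q)\|_2\lesssim\eps,\label{phib}\\
M(\phi_1)=M(Q)+O(\eps^2).\label{phim}
\end{gather}
Setting $L_\lambda=-\Delta+\lambda^2+g'(\phi_\lambda)$ and $h_\lambda=G'(\phi_\lambda)+2\lambda^2\phi_\lambda$, we also have
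\begin{gather}
L_\lambda\chi_\lambda-h_\lambda\in\R Z,\qquad(\chi_\lambda,\phi_\lambda)=0,\label{chi}\\
|\chi_\lambda|\lesssim\eps\phi_\lambda,\qquad\|h_\lambda\|_2+\|\chi_\lambda\|_{H^1}+\|\Lambda\chi_\lambda\|_2+\|\partial_\lambda\chi_\lambda\|_2\lesssim\eps.\label{chib}
\end{gather}
\end{lemma}

We define
\[
m_*=\min_{\lambda\in I}M(\phi_\lambda),
\]
and we will prove scattering when $M(\psi_0)<m_*$.

Let $\eta$ and $\eps$ be small. If $\dd(u)<3\eta$, then $u$ has a unique nearest point $e^{i\theta}Q(\cdot-y)$ on the smooth submanifold $\mathcal O$ of $L^2$. The function $\tilde u=e^{-i\theta}u(\cdot+y)$ is orthogonal to $iQ$ and to the $\partial_kQ$. By \eqref{phib} and $(Z,\Lambda Q)\neq0$, we have $|(\partial_\lambda\phi_\lambda,Z)|\gtrsim1$ in a fixed neighbourhood of $\lambda=1$. So there is a unique $\lambda$ in this neighbourhood with $(\phi_\lambda,Z)=(\tilde u,Z)$. As $\phi_\lambda$ is real and radial, we obtain
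\begin{equation}\label{dec}
\tilde u=\phi_\lambda+v,\qquad v\text{ satisfies \eqref{orth}},\qquad|\lambda-1|+\|v\|_2\lesssim\eta+\eps.
\end{equation}
Moreover $(\nabla\tilde u,\nabla Q)\geq K(Q)-3\eta\|\Delta Q\|_2$, whence
\begin{equation}\label{Klow}
K(u)\gtrsim1.
\end{equation}
We do not assume that $v$ is small in $H^1$. We rely instead on the Gagliardo--Nirenberg bound
\begin{equation}\label{GNv}
\int|v|^{2+s}dx\lesssim\|v\|_2^s\|v\|_{H^1}^2,\qquad s\in\{\tfrac1d,\tfrac4d\}.
\end{equation}

\begin{lemma}\label{lem:exp}
If $\eta$ and $\eps$ are small enough, $u\in H^1$, $\dd(u)<3\eta$, and $M(u)\leq m_*$, then
\begin{equation}\label{exp}
G(u)\geq(h_\lambda,v)+c\big(m_*-M(u)\big)+c\|v\|_{H^1}^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $\phi=\phi_\lambda$, and let $o(1)$ denote quantities which tend to $0$ uniformly as $\eta+\eps\to0$. Let $\nabla^2V$ be the Hessian of $V$ on $\mathbb C=\R^2$. Treating separately $|z|\leq\phi/2$ and $|z|>\phi/2$, we deduce from \eqref{b2} that
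\[
|\nabla^2V(\phi+z)-\nabla^2V(\phi)|\lesssim|z|^{1/d}+|z|^{4/d}.
\]
Also, $\frac12\nabla^2V(\phi)=\operatorname{diag}\big((1+\frac4d)Q^{4/d},Q^{4/d}\big)+o(1)$ in $L^\infty$. We expand $G+\lambda^2M$ at $\phi$, using \eqref{GNv} and the Pohozaev identity $G(\phi)=0$. With $m=M(\phi)-M(u)$, this gives
\[
G(u)=\lambda^2m+(h_\lambda,v)+(L_+v_1,v_1)+(L_-v_2,v_2)+o(1)\|v\|_{H^1}^2.
\]
Since $m=-2(v,\phi)-\|v\|_2^2$, we have $m=o(1)$ and $|(v,Q)|\leq|m|+o(1)\|v\|_2$. By \eqref{coer},
\[
G(u)\geq(h_\lambda,v)+\lambda^2m-Cm^2+c\|v\|_{H^1}^2.
\]
Finally $m\geq m_*-M(u)\geq0$, and \eqref{exp} follows.
\end{proof}

We now show that the linear term in \eqref{exp} is a time derivative, up to admissible errors. On the open set of times where $\dd(w(t))<3\eta$, we decompose $w(t)$ as in \eqref{dec} and put
\[
f_0(t)=(\tilde w,i\chi_\lambda)=(v,i\chi_\lambda).
\]

\begin{lemma}\label{lem:f0}
If $\eta$ and $\eps$ are small enough, then $f_0$ and $\dd(w)^2$ are $C^1$ on this set, and
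\begin{equation}\label{f0}
|f_0'+(h_\lambda,v)|+\Big|f_0\,\frac d{dt}\dd(w)^2\Big|\lesssim\eps\big(\|v\|_{H^1}^2+t^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
The parameters $\theta,y,\lambda$ are determined by pairings of $w\in C^1([1,\infty);H^{-1})$ with Schwartz functions. They are therefore $C^1$ in time by the implicit function theorem, and so are $f_0$ and $\dd(w)^2$. Put $\vartheta=\theta'-\lambda^2$ and $\xi=y'-y/t$, and write $\phi=\phi_\lambda$, $\chi=\chi_\lambda$. By \eqref{eqw} and \eqref{phi},
\begin{equation}\label{eqwt}
\partial_t\tilde w=-i\mathcal R-i\vartheta\tilde w+\xi\cdot\nabla\tilde w-\frac1t\Lambda\tilde w,\qquad\mathcal R=-\Delta v+\lambda^2v+g(\phi+v)-g(\phi).
\end{equation}

\emph{Step 1: the parameters.} Let $\mathcal E=\|v\|_2+\|v\|_{H^1}^2+t^{-1}$. By \eqref{b2},
\[
|g(\phi+v)-g(\phi)|\lesssim|v|+|v|^{1+4/d}\lesssim|v|+|v|^{2+4/d}.
\]
For a fixed Schwartz function $S$, moving the derivatives onto $S$ and using \eqref{GNv}, we get
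\[
|(\mathcal R,S)|+t^{-1}|(\Lambda\tilde w,S)|\lesssim\mathcal E.
\]
Pair \eqref{eqwt} with $iQ$ and with the $\partial_kQ$. The left-hand sides vanish, and we obtain a linear system for $(\vartheta,\xi)$ whose matrix is within $O(\eta)$ of a fixed invertible diagonal one. Thus $|\vartheta|+|\xi|\lesssim\mathcal E$, and then $|(\partial_t\tilde w,S)|\lesssim\mathcal E$ for $S=Z$ and $S=Q$. Since $(\phi_\lambda,Z)=(\tilde w,Z)$ and $\dd(w)^2=M(\psi_0)+M(Q)-2(\tilde w,Q)$, we conclude that
\begin{equation}\label{mod}
|\vartheta|+|\xi|+|\lambda'|+\Big|\frac d{dt}\dd(w)^2\Big|\lesssim\mathcal E.
\end{equation}
Note that $|f_0|\lesssim\eps\|v\|_2$ and $\|v\|_2\,\mathcal E\lesssim\|v\|_{H^1}^2+t^{-1}$. This bounds the second term in \eqref{f0}.

\emph{Step 2: the derivative of $f_0$.} Since $\phi$ and $\chi$ are real and $(\phi,\chi)=0$, \eqref{eqwt} gives
\[
f_0'=-(\mathcal R,\chi)-\vartheta(v,\chi)-(v,i\xi\cdot\nabla\chi)+\lambda'(v,i\partial_\lambda\chi)+\frac1t(\tilde w,i\Lambda\chi).
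\]
By \eqref{chib} and \eqref{mod}, the last four terms are $O(\eps\|v\|_2\,\mathcal E+\eps t^{-1})$. For the first one, let
\[
\mathcal N=\Rea\big(g(\phi+v)-g(\phi)\big)-g'(\phi)\Rea v.
\]
By \eqref{chi} and $(v,Z)=0$,
\[
(\mathcal R,\chi)=(v,L_\lambda\chi)+(\mathcal N,\chi)=(v,h_\lambda)+(\mathcal N,\chi).
\]
Where $|v|\leq\phi/2$, Taylor's formula and \eqref{b2} give $|\mathcal N|\lesssim\phi^{-1}|v|^2$. Elsewhere $\phi<2|v|$ and $|\mathcal N|\lesssim|v|+|v|^{1+4/d}$. In both cases $\phi|\mathcal N|\lesssim|v|^2+|v|^{2+4/d}$. Since $|\chi|\lesssim\eps\phi$, \eqref{GNv} yields $|(\mathcal N,\chi)|\lesssim\eps\|v\|_{H^1}^2$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Fix $\eta=\eta(d)$ so that \eqref{dec}, \eqref{Klow}, and Lemmas \ref{lem:exp} and \ref{lem:f0} hold for all small $\eps$. Let $c_1=c(\eta)$ be given by Lemma \ref{lem:loc}. All the smallness conditions on $\eps$ below depend only on $d$. By \eqref{phim}, for small $\eps$,
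\[
m_*\leq M(Q)+C\eps^2\leq M(Q)+c_1\eps.
\]
Let $\psi_0\in\Sigma$ with $M(\psi_0)<m_*$. Lemma \ref{lem:loc} gives
\begin{equation}\label{far}
G(w(t))\geq c_1\eps K(w(t))\qquad\text{whenever }\dd(w(t))\geq\eta.
\end{equation}
Take a smooth $\Theta:\R\to[0,1]$ with $\Theta(s)=1$ for $s\leq\eta^2$ and $\Theta(s)=0$ for $s\geq4\eta^2$. Define
\[
f(t)=\Theta\big(\dd(w(t))^2\big)f_0(t),
\]
extended by $0$ where $\dd(w(t))\geq3\eta$. Then $f$ is bounded and $C^1$ on $[1,\infty)$. Where $\dd(w)<3\eta$, Lemma \ref{lem:f0} gives
\begin{equation}\label{fp}
f'=-\Theta\big(\dd(w)^2\big)(h_\lambda,v)+O\big(\eps\|v\|_{H^1}^2+t^{-1}\big).
\end{equation}
We check \eqref{corr} in three cases.

\emph{Case 1: $\dd(w)\leq\eta$.} The linear terms in \eqref{exp} and \eqref{fp} cancel. For small $\eps$,
\[
G(w)+f'\geq c\big(m_*-M(\psi_0)\big)+(c-C\eps)\|v\|_{H^1}^2-\frac Ct\geq c\big(m_*-M(\psi_0)\big)-\frac Ct.
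\]

\emph{Case 2: $\eta<\dd(w)<3\eta$.} We average \eqref{exp} and \eqref{far}, and use $\|h_\lambda\|_2\lesssim\eps$. For small $\eps$,
\begin{align*}
G(w)+f'&\geq\frac{c_1}2\eps K(w)+\Big(\frac c2-C\eps\Big)\|v\|_{H^1}^2-C\eps\|v\|_2-\frac Ct\\
&\geq\frac{c_1}2\eps K(w)-C'\eps^2-\frac Ct\geq\frac{c_1}4\eps K(w)-\frac Ct,
\end{align*}
where the last step uses \eqref{Klow}.

\emph{Case 3: $\dd(w)\geq3\eta$.} Here $f'=0$, and \eqref{far} applies.

Thus \eqref{corr} holds, and Lemma \ref{lem:corr} gives (i)--(iii) whenever $M(\psi_0)<m_*$. On the other hand, $m_*$ is the mass of a standing wave $e^{i\lambda^2t}\phi_\lambda$ with $\phi_\lambda\in\Sigma$. For \eqref{NLSg} we have therefore shown that
\[
\sqrt{m_*}\leq\rho_{sc}\leq\rho_{\min}\leq\sqrt{m_*},
\]
and that $\rho_{\min}$ is attained. Scaling back to \eqref{NLS} concludes the proof.\qed

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:branch}]
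The nonlinearity is not smooth at the origin, so we work with functions which are pointwise comparable to $Q$. Let $Y$ and $Y_+$ be the Banach spaces of real radial functions, respectively $C^1$ and continuous, with norms
\[
\|u\|_Y=\sup\frac{|u|+|\nabla u|}Q,\qquad\|u\|_{Y_+}=\sup\frac{|u|}{Q^{1+1/d}}.
\]
The kernel of $(1-\Delta)^{-1}$ and its gradient are integrable near $0$, and are $O(Q)$ for $|x|\geq1$. Moreover $Q(x-y)\lesssim\langle y\rangle^{(d-1)/2}e^{|y|}Q(x)$. Hence $(1-\Delta)^{-1}:Y_+\to Y$ is bounded. Multiplication by $Q^{4/d}$ is compact from $Y$ to $Y_+$, by the Arzel\`a--Ascoli theorem. By (Q3), $L_+$ has no radial kernel. The Fredholm alternative for $\mathrm{Id}-(1+\frac4d)(1-\Delta)^{-1}Q^{4/d}$ on $Y$ then shows that
\[
L_+^{-1}:Y_+\to Y\quad\text{is bounded}.
\]

We look for $\phi_\lambda=T_\lambda(Q+\zeta)$. Equation \eqref{phi} becomes
\begin{align*}
L_+\zeta&=\Big[(Q+\zeta)^{1+4/d}-Q^{1+4/d}-(1+\tfrac4d)Q^{4/d}\zeta\Big]\\
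&\quad-\eps\Big[\lambda^{-2-d/2}g_1\big(\lambda^{d/2}(Q+\zeta)\big)\Big].
\end{align*}
If $\|\zeta\|_Y<\frac12$, then $Q+\zeta\sim Q$. Together with \eqref{b1}, this shows that both brackets are smooth maps from $[\frac12,2]\times\{\|\zeta\|_Y<\frac12\}$ to $Y_+$, with derivatives of each order bounded in terms of $d$. The first bracket vanishes to second order at $\zeta=0$. For small $\eps$, the contraction principle gives a solution $\zeta_\lambda$, smooth in $\lambda$, with
\[
\|\zeta_\lambda\|_Y+\|\partial_\lambda\zeta_\lambda\|_Y\lesssim\eps.
\]
Since $\partial_\lambda T_\lambda=\lambda^{-1}T_\lambda\Lambda$ and $\Lambda:Y\to L^2$ is bounded, \eqref{phib} follows.

The functional $G_0+M$ is $C^2$ on $H^1$ and has a critical point at $Q$. Hence
\[
G_0(\phi_1)+M(\phi_1)=M(Q)+O(\eps^2).
\]
By \eqref{P} and \eqref{W}, $W(Q)=0$, so $W(\phi_1)=O(\eps)$ by \eqref{b1}. The Pohozaev identity $G(\phi_1)=0$ now gives $G_0(\phi_1)=-\eps W(\phi_1)=O(\eps^2)$. This proves \eqref{phim}.

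Next, $T_\lambda^{-1}L_\lambda T_\lambda=\lambda^2(L_++B_\lambda)$, where $B_\lambda$ is a multiplication operator. By \eqref{b1} and the bounds on $\zeta_\lambda$, both $B_\lambda$ and $\partial_\lambda B_\lambda$ have norm $O(\eps)$ from $Y$ to $Y_+$. By a Neumann series, $(L_++B_\lambda)^{-1}:Y_+\to Y$ and its $\lambda$-derivative are uniformly bounded. Furthermore, by \eqref{phi},
\[
h_\lambda=G'(\phi_\lambda)-2E'(\phi_\lambda)=\eps\,(V_1'-2g_1)(\phi_\lambda),
\]
so $T_\lambda^{-1}h_\lambda$ and its $\lambda$-derivative are $O(\eps)$ in $Y_+$. We define
\[
\chi_\lambda=L_\lambda^{-1}h_\lambda-\frac{(L_\lambda^{-1}h_\lambda,\phi_\lambda)}{(L_\lambda^{-1}Z,\phi_\lambda)}\,L_\lambda^{-1}Z.
\]
The map $\lambda\mapsto T_\lambda^{-1}Z\in Y_+$ is smooth. By (Q3), the denominator equals
\[
(L_+^{-1}Z,Q)+O(|\lambda-1|+\eps)=-\tfrac12(Z,\Lambda Q)+O(|\lambda-1|+\eps).
\]
It is bounded away from zero if $\eps$ is small and $\lambda$ lies in a small interval $I$ around $1$. Then \eqref{chi} holds by construction. Finally, $T_\lambda^{-1}\chi_\lambda$ and its $\lambda$-derivative are $O(\eps)$ in $Y$, which gives \eqref{chib} and the stated regularity in $\lambda$.
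\end{proof}

\end{document}
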